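\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On paths, dendrites, and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a map from a complete metric space to a Hausdorff space is a Serre fibration as soon as its pullback along every path is one. Nothing is assumed about the dimension or the local topology of the fibers. It follows that a map of manifolds is a fiber bundle if and only if it is trivial over every path, that proper Hurewicz fibrations over manifolds are detected by paths, and that the projection of a Polish group onto the coset space of a closed locally connected subgroup is a Serre fibration. The proof presents the square as two dendrites glued along a Peano curve, lifts the dendrites separately, and shrinks the discrepancy between the two lifts to zero.
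\end{abstract}

\maketitle

\section{Introduction}

Recognizing fibrations and fiber bundles is a basic problem of geometric topology. The classical criteria rest on Michael's selection theorem \cite{Michael}. They ask the fibers, or their groups of symmetries, to be locally connected in a range of dimensions that grows with the dimension of the base. Dyer and Hamstrom \cite{DH} proved that a completely regular map of compact metric spaces, with base of dimension at most $n+1$, is a fiber bundle if the homeomorphism group of the fiber is $LC^n$. The fibration criteria of Ungar \cite{Ungar} and Ferry \cite{Ferry} require fibers that are equi-$LC^n$ or are ANRs. For coset projections $G\to G/H$, the theorems of Skljarenko \cite{Skl} and of Kramer and Murat Garc\'ia \cite{KM} require $H$ to be locally compact.

A criterion of another kind was found by Brazas, Conner, Fabel, and Kent \cite{BCFK}. Solving a problem of Dydak, they showed that if every path lifts uniquely from every starting point, then homotopies lift too. Equivalently, such a map is a Serre fibration (see \cite{BM}), and between manifolds it is a covering map. Here a hypothesis about paths yields a conclusion in every dimension. However, uniqueness of lifts forces the fibers to be totally path-disconnected. Our purpose is to show that the phenomenon does not depend on uniqueness.

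Let $I=[0,1]$. Given a map $p:E\to X$ and a path $\alpha:I\to X$, put $\alpha^*E=\{(t,e)\mid \alpha(t)=p(e)\}$. We say that $p$ has a property \emph{over every path} if the projection $\alpha^*E\to I$ has that property for every $\alpha$. Thus $p$ is a Serre fibration over every path exactly when it has the lifting property for those homotopies $I^k\times I\to X$ that factor through an interval. Since fibrations pull back, we have:
\begin{center}
($\ast$) A Serre fibration is a Serre fibration over every path.
\end{center}

When $E$ is a metric space, call $p$ \emph{vertically complete} if every Cauchy sequence that lies in one path component of a fiber converges in that fiber. This holds if $E$ is complete and $X$ is Hausdorff, if the fibers are compact, or if the fibers are totally path-disconnected. Our main result is the converse of ($\ast$).

\begin{theorem}\label{main}
Let $p:E\to X$ be a vertically complete map from a metric space to a topological space. If $p$ is a Serre fibration over every path, then $p$ is a Serre fibration.
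\end{theorem}

For metrizable $E$, Theorem \ref{main} contains the solution of Dydak's problem (Remark \ref{upl}); the result of \cite{BCFK} needs no metrizability. The completeness hypothesis cannot be dropped (Example \ref{incomplete}).

Applied to spaces of maps between fibers, the theorem shows that the stronger notions of fibration are also decided by paths. Recall that the Euclidean neighborhood retracts (ENRs) include all second countable manifolds and all finite polyhedra.

\begin{corollary}\label{bundles}
Let $p:E\to X$ be a map to an ENR.
\begin{enumerate}
\item If $E$ is locally compact, separable, and metrizable, then $p$ is a fiber bundle if and only if it is a trivial bundle over every path.
\item If $E$ is metrizable and $p$ is proper, then $p$ is a Hurewicz fibration if and only if it is a Hurewicz fibration over every path.
\end{enumerate}
\end{corollary}

Some hypothesis on $X$ is needed here: the product of infinitely many copies of the connected double cover of the circle is trivial over every path, but is not locally trivial.

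In the presence of a group, the bare existence of lifts of paths is enough. We say that a map has \emph{path lifting} if every path has at least one lift from each point over its initial point.

\begin{corollary}\label{groups}
Let $G$ be a completely metrizable topological group.
\begin{enumerate}
\item If $G$ acts continuously on a Hausdorff space $X$ and the orbit map $g\mapsto gx_0$ has path lifting, then the orbit map is a Serre fibration.
\item If $H\leq G$ is closed and locally connected, then $G\to G/H$ is a Serre fibration. If, in addition, $G/H$ is an ENR, then $G\to G/H$ is a fiber bundle.
\end{enumerate}
\end{corollary}

For instance, if every isotopy of a compact subset of a compact metric space extends to an ambient isotopy, then by (1) so does every family of isotopies parameterized by a cube. In (2), Michael's theorem by itself would require $H$ to be $LC^{n-1}$ in order to lift $n$-cubes. We obtain the same improvement, from $LC^n$ to $LC^0$, in the theorem of Dyer and Hamstrom. Recall that a surjection is \emph{completely regular} if, for each $x$ and $\epsilon>0$, the fiber over $x$ can be carried onto every sufficiently nearby fiber by a homeomorphism that moves points less than $\epsilon$.

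\begin{corollary}\label{regular}
A completely regular map from a compact metric space onto an ENR is a fiber bundle if the homeomorphism group of each fiber is locally connected.
\end{corollary}

The difficulty in Theorem \ref{main} is that the fibers may contain arbitrarily small essential spheres of every dimension. A lift over the $1$-skeleton of a fine grid then need not extend over the cells, however fine the grid. We avoid $2$-cells altogether by using the following description of the square $D=I^2$.

\begin{theorem}\label{maze}
There are a surjective path $\gamma:I\to D$ and, for each sign $\pm$, a dendrite $T^\pm$, a surjective path $q^\pm:I\to T^\pm$, a map $f^\pm:T^\pm\to D$, and finite subtrees $A^\pm_0\subseteq A^\pm_1\subseteq\cdots$ of $T^\pm$ such that:
\begin{enumerate}
\item $f^+\circ q^+=\gamma=f^-\circ q^-$;
\item if $\gamma(t)=\gamma(t')$, then $q^+(t)=q^+(t')$ or $q^-(t)=q^-(t')$;
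\item $f^+(A_n^+)\cap f^-(A_n^-)=\emptyset$ for all $n$;
\item $\diam (q^\pm)^{-1}(V)\leq 2\cdot 25^{-n}$ for each component $V$ of $T^\pm\setminus A_n^\pm$;
\item $f^+$ maps $A_0^+$ homeomorphically onto the top side of $D$.
\end{enumerate}
\end{theorem}

Descriptions of this kind are not new. That a disc can be a pushout of two dendrites is the key idea of \cite{BCFK}, and a second construction, using the Sierpi\'nski curve, appears in \cite{BCFK2}. On the sphere they are known as matings \cite{Milnor,LP}. The disjointness in (3), which fails in \cite{BCFK2} and is essential for us, is the defining feature of the zippers of Calegari and Loukidou \cite{CL}. We give a direct construction of the version we need.

When lifts of paths are unique, lifts over $T^+$ and $T^-$ that agree at $\gamma(0)$ agree along all of $\gamma$, and hence descend to $D$. In general they agree only up to a homotopy in the fibers. The main new step (Lemma \ref{shrink}) uses (3) to make this homotopy as small as we like, while moving the two lifts by little more than its original size. The argument is in the spirit of Bing's shrinking method. Iterating it gives a lift of the square, and higher dimensions follow by passing to path spaces.

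\subsection*{Outline of paper}
Section \ref{sec:controlled} introduces controlled maps, a class that will turn out to be closed under passage to path spaces. Section \ref{sec:paths} shows that the hypothesis of Theorem \ref{main} provides control. In Section \ref{sec:dendrites} we lift dendrites, and in Section \ref{sec:main} we lift squares and prove Theorem \ref{main}. Section \ref{sec:consequences} contains the proofs of the corollaries and Example \ref{incomplete}. The appendix, Section \ref{sec:appendix}, contains the proof of Theorem \ref{maze}, which is independent of the rest of the paper.

\section{Small lifts and controlled maps}\label{sec:controlled}

Until Section \ref{sec:mainproof}, $p:E\to X$ is a map of metric spaces. We write $d$ for all metrics and $B(e,\epsilon)$ for open balls. Products carry the maximum metric, and mapping spaces $C(K,E)$ carry the supremum metric. Concatenation of paths is written $\alpha\beta$, and $\ov\alpha$ is the reverse of $\alpha$. A \emph{vertical homotopy} is a homotopy through lifts of one fixed map. A sequence of maps \emph{shrinks to} a point if every neighborhood of the point contains all but finitely many of their images.

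\begin{definition}
A \emph{lifting problem} on a compact pair $(Z,A)$, $A\neq\emptyset$, consists of a map $f:Z\to X$ and a lift $g:A\to E$ of $f|_A$. A \emph{solution} is a lift of $f$ that extends $g$. The problem is \emph{$\delta$-close} to $e\in E$ if $g(A)\subseteq B(e,\delta)$ and $f(Z)\subseteq B(p(e),\delta)$.

We say that $p$ has \emph{small lifts} for a class of pairs if
\begin{enumerate}
\item every lifting problem on a pair in the class has a solution, and
\item for all $e\in E$ and $\epsilon>0$ there is $\delta>0$ such that every such problem that is $\delta$-close to $e$ has a solution with image in $B(e,\epsilon)$.
\end{enumerate}
For the single pair $(I,0)$, we say that $p$ has \emph{small lifts of paths}.
\end{definition}

\begin{remark}\label{uniform}
One $\delta$ serves for all $e$ in a given compact set. Otherwise there would be points $e_n\to e$ in that set, and problems $\frac1n$-close to $e_n$, with no solution in $B(e_n,\epsilon)$. For large $n$ these problems have solutions in $B(e,\epsilon/2)\subseteq B(e_n,\epsilon)$. We use this observation for similar statements without further comment.
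\end{remark}

For a compact polyhedron $K$, let
\[E_K=\{(x,\phi)\in X\times C(K,E)\mid \phi(K)\subseteq p^{-1}(x)\}.\]
Thus $E_\emptyset=X$ and $E_{\mathrm{pt}}\cong E$. For a subpolyhedron $L\subseteq K$, let $p_{K,L}:E_K\to E_L$ be the restriction map. We identify $p_{\mathrm{pt},\emptyset}$ with $p$. A lifting problem for $p_{K,L}$ on $(I,0)$ is a path $\alpha$ in $X$ together with a lift of $\alpha\circ\pr$ over $(K\times0)\cup(L\times I)$, where $\pr:K\times I\to I$ is the projection. A solution is an extension of this lift over $K\times I$.

\begin{definition}
The map $p$ is \emph{controlled} if it is vertically complete and $p_{K,L}$ has small lifts of paths for every compact polyhedral pair $(K,L)$.
\end{definition}

\begin{remark}\label{twolifts}
Let $p$ be controlled. Taking $(K,L)=(I,\partial I)$, we see that two lifts of a path $\alpha$ with the same initial point are vertically homotopic. Moreover, for all $e$ and $\epsilon$ there is $\delta$ such that the homotopy can be chosen in $B(e,\epsilon)$ whenever both lifts lie in $B(e,\delta)$ and $\alpha$ lies in $B(p(e),\delta)$.
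\end{remark}

Let $p^I:C(I,E)\to C(I,X)$ be the map induced by $p$.

\begin{lemma}\label{inherit}
If $p$ is vertically complete, then so are $p^I$ and every $p_{K,L}$. If $p$ is controlled, then so is every $p_{K,L}$.
\end{lemma}

\begin{proof}
Consider a Cauchy sequence in one path component of a fiber of $p^I$ or $p_{K,L}$. Evaluating at any point of $I$ or $K$ gives a Cauchy sequence in one path component of a fiber of $p$. So the sequence converges pointwise, hence uniformly, and the limit belongs to the same fiber.

For the second claim, let $K'\neq\emptyset$. A lifting problem on $(I,0)$ for $(p_{K,L})_{K',L'}$ is a special case of one for $p_{K\times K',\,(K\times L')\cup(L\times K')}$, with the same solutions and the same distances. If $K'=\emptyset$, then $(p_{K,L})_{K',L'}$ is an identity map.
\end{proof}

\section{Fibrations over paths and their control}\label{sec:paths}

We begin with a standard fact about absolute retracts (ARs).

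\begin{lemma}\label{ar}
Let $L\subseteq K$ be nonempty finite-dimensional compact ARs. For a Serre fibration, every lifting problem on $(K,L)$ has a solution.
\end{lemma}

\begin{proof}
Let $(f,g)$ be the problem. Embed $K$ in $I^m$, choose a retraction $r:I^m\to L$, and define $j:K\to I^m\times I$ by $j(z)=(z,\min\{1,d(z,L)\})$. The formulas $R(z,0)=r(z)$ and $R(j(z))=z$ define a map $(I^m\times0)\cup j(K)\to K$, which extends to $R:I^m\times I\to K$. Lift $f\circ R$ starting with $g\circ r$, and compose the lift with $j$.
\end{proof}

Put $\Lambda_k=(I^k\times0)\cup(\partial I^k\times I)$. In particular, $\Lambda_0$ is a point.

\begin{lemma}\label{cubes}
Suppose that $E$ is locally path connected and that $p$ is a Serre fibration over every path. For all $k\geq0$, $e\in E$, and $\epsilon>0$, there is $\delta>0$ with the following property. If $\alpha$ is a path in $B(p(e),\delta)$, then every lift $g:\Lambda_k\to B(e,\delta)$ of $\alpha\circ\pr$ extends to a lift $I^k\times I\to B(e,\epsilon)$.
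\end{lemma}

\begin{proof}
Put $x=p(e)$. If the claim fails, there are counterexamples $(\alpha_n,g_n)$ such that $\alpha_n$ shrinks to $x$ and $g_n$ shrinks to $e$. We freely discard finitely many terms.

\emph{The case $k\geq1$.} The path $g_n(0,\cdot)$ is a lift of $\alpha_n$. Let $J_n=[4^{-n},2\cdot4^{-n}]$. By local path connectedness, there is a path $\omega$ in $E$ with $\omega(0)=e$ whose restriction to $J_n$ is the linear reparameterization of $g_n(0,\cdot)$. Let
\[K=(\{0\}\times I)\cup\bigcup_n\big([0,\tfrac1n]^k\times J_n\big)\subseteq\bbr^k\times I.\]
Identify the $n$-th box affinely with $I^k\times I$, and let $L\subseteq K$ be the union of $\{0\}\times I$ and the copies of $\Lambda_k$ in the boxes. Both $K$ and $L$ deformation retract onto $\{0\}\times I$, one box at a time, and in the same way the origin has arbitrarily small contractible neighborhoods in each. Being contractible, locally contractible, finite-dimensional compacta, they are ARs \cite[Chapter V]{Borsuk}.

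The maps $\omega$ and $g_n$ together define a continuous lift of $p\circ\omega\circ\pr$ over $L$. Apply Lemma \ref{ar} to the Serre fibration $(p\circ\omega)^*E\to I$ to extend this lift over $K$. By continuity at the origin, the extension maps the $n$-th box into $B(e,\epsilon)$ for large $n$. This is a contradiction.

\emph{The case $k=0$.} Now $g_n$ is a point $e_n$ over $\alpha_n(0)$. Choose paths $c_n$ from $e$ to $e_n$ that shrink to $e$, and put $\beta_n=(p\circ c_n)\alpha_n$. Let $\beta$ be the path with $\beta(0)=x$ that runs through $\beta_n\ov{\beta_n}$ on $[\frac1{n+1},\frac1n]$. Lift $\beta$ starting at $e$, and let $v_n\in p^{-1}(x)$ be the value of the lift at $\frac1n$. The $n$-th block provides two lifts of $\beta_n$ with a common terminal point, one starting at $v_{n+1}$ and one, say $\ell_n$, starting at $v_n$. Both shrink to $e$.

The case $k=1$, applied over $\ov{\beta_n}$, gives paths in $p^{-1}(x)$ from $v_{n+1}$ to $v_n$ that shrink to $e$. Their infinite concatenations are paths $w_n$ in $p^{-1}(x)$ from $e$ to $v_n$ that shrink to $e$. Write $\ell_n=\ell_n'\ell_n''$, where $\ell_n'$ lifts $p\circ c_n$ and $\ell_n''$ lifts $\alpha_n$. Apply the case $k=1$ again, over $p\circ c_n$, with bottom $w_n$ and sides $c_n$ and $\ell_n'$. We obtain paths $w_n'$ in $p^{-1}(\alpha_n(0))$ from $e_n$ to $\ell_n''(0)$ that shrink to $e$.

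Fix $n$ such that $w_n'$ and $\ell_n''$ lie in $B(e,\epsilon)$. Let $H:I\times I\to E$ be any lift of $\alpha_n\circ\pr$ with $H(\cdot,0)=w_n'$ and $H(1,\cdot)=\ell_n''$. For small $\tau>0$ we have $H(I\times[0,\tau])\subseteq B(e,\epsilon)$. Then $t\mapsto H(\min\{t/\tau,1\},t)$ is a lift of $\alpha_n$ that starts at $e_n$ and lies in $B(e,\epsilon)$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{iscontrolled}
If $E$ is locally path connected and $p$ is vertically complete and a Serre fibration over every path, then $p$ is controlled.
\end{proposition}

\begin{proof}
Lifting problems for $p_{K,L}$ on $(I,0)$ have solutions because each $\alpha^*E\to I$ is a Serre fibration. Fix $(x,\phi)\in E_K$ and $\epsilon>0$, and let $m=\dim K$. Choose $\epsilon=\epsilon_m\geq\epsilon_{m-1}\geq\dots\geq\epsilon_{-1}>0$ so that Lemma \ref{cubes} holds in dimension $k$, at every point of $\phi(K)$, with $\epsilon_k/2$ in place of $\epsilon$ and with $\delta=2\epsilon_{k-1}\leq\epsilon_k$. Triangulate $(K,L)$ so that $\phi$ maps each simplex to a set of diameter less than $\epsilon_{-1}$.

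Given a problem that is $\epsilon_{-1}$-close to $(x,\phi)$, we build a solution $G$ by induction on $k$, keeping $d(G(z,t),\phi(z))<\epsilon_k$ for $z$ in the $k$-skeleton. Let $\sigma$ be a $k$-simplex not in $L$ and let $z_0\in\sigma$. The values on $(\sigma\times0)\cup(\partial\sigma\times I)$ lie within $2\epsilon_{k-1}$ of $\phi(z_0)$. So there is an extension over $\sigma\times I$ within $\epsilon_k/2$ of $\phi(z_0)$, and it satisfies the required bound.
\end{proof}

\section{Lifting dendrites}\label{sec:dendrites}

A \emph{dendrite} is a Peano continuum that contains no simple closed curve. We use the following standard facts; see \cite[Chapter X]{Nadler}. Two points $x,y$ of a dendrite $T$ are joined by a unique arc $[x,y]$, which lies in every connected set containing them. Subcontinua of $T$ are dendrites. If $A$ is a subcontinuum, then each component of $T\setminus A$ is open, and its closure, called a \emph{branch} of $A$, meets $A$ in a single point, called its \emph{root}. For each $\delta>0$, only finitely many branches have diameter greater than $\delta$. Collapsing each branch to its root defines a retraction $r_A:T\to A$. Finally, each point lies in finite subtrees whose branches are uniformly as small as we like. We count a point as a finite subtree.

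Throughout this section $p$ is controlled. The next two results are modeled on the one-dimensional case of Michael's theorem. That theorem does not apply directly, because we do not know that the fibers are equi-$LC^0$.

\begin{definition}
Let $e\in E$, $S\subseteq X$, and $0<\epsilon\leq\infty$. The pair $(e,S)$ is \emph{$\epsilon$-tame} if there is an open set $U$ with $e\in U\subseteq B(e,\epsilon)$ such that, for each path $\alpha$ in $S$ starting at $p(e)$,
\begin{enumerate}
\item $\alpha$ has a lift in $U$ starting at $e$, and
\item any two such lifts are vertically homotopic in $B(e,\epsilon)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{tame}
Every pair is $\infty$-tame, with $U=E$. Given $e_0$ and $\epsilon$, there is $\delta>0$ such that $(e,S)$ is $\epsilon$-tame whenever $e\in B(e_0,\delta)$ and $S\subseteq B(p(e_0),\delta)$. Indeed, take $\delta_1\leq\epsilon/2$ from Remark \ref{twolifts} for $e_0$ and $\epsilon/2$, put $U=B(e_0,\delta_1)$, and choose $\delta\leq\delta_1$ so that path lifting problems $\delta$-close to $e_0$ have solutions in $U$. Consequently, for each compact $C\subseteq E$ there is $\delta>0$ such that $(e,S)$ is $\epsilon$-tame whenever $e\in C$ and $S\subseteq B(p(e),\delta)$.
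\end{remark}

\begin{lemma}\label{onestep}
Let $T$ be a dendrite, $o\in T$, and $f:T\to X$ a map. Suppose that $p(e)=f(o)$ and that $(e,f(T))$ is $\epsilon$-tame. For every $\eta>0$, there are a finite subtree $A\ni o$ and a lift $s:A\to B(e,\epsilon)$ of $f|_A$, with $s(o)=e$, such that every branch $P$ of $A$, with root $w$, satisfies
\begin{equation}\label{good}
\diam P<\eta\qquad\text{and}\qquad (s(w),f(P))\text{ is $\eta$-tame.}
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be as in the definition of tameness. Call a lift of $f|_{[o,y]}$ \emph{admissible} if it lies in $U$ and sends $o$ to $e$.

For each $z\in T$, choose an admissible lift $\lambda_z$ over $[o,z]$ and put $e_z=\lambda_z(z)$. Choose $\delta_z$ from Remark \ref{tame} for $e_z$ and $\eta$, small enough that $B(e_z,\delta_z)\subseteq U$. Choose $\delta_z'\leq\delta_z$ so that path lifting problems $\delta_z'$-close to $e_z$ have solutions in $B(e_z,\delta_z)$. Let $N_z$ be a connected open neighborhood of $z$ with
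\[f(N_z)\subseteq B(f(z),\delta_z')\qquad\text{and}\qquad\lambda_z([o,z]\cap N_z)\subseteq B(e_z,\delta_z').\]
If $y\in N_z$, then $[o,y]$ leaves $[o,z]$ at a point $m\in[y,z]\subseteq N_z$. Follow $\lambda_z$ up to $m$, and then lift $f|_{[m,y]}$ in $B(e_z,\delta_z)$. This gives an admissible lift $\mu$ over $[o,y]$ such that
\begin{equation}\label{goodlift}
(\mu(w),f(N_z))\text{ is $\eta$-tame for all }w\in[o,y]\cap N_z.
\end{equation}

Choose a finite subtree $A\ni o$ whose branches have diameter less than $\eta$, and triangulate it with $o$ as a vertex. By taking the branches and the edges small enough, we arrange two things. First, $(e,f(P))$ is $\eta$-tame for each branch $P$ rooted at $o$. Second, each edge, together with all branches rooted on it, lies in some $N_z$. Write each edge as $[x,y]$ with $x\in[o,y]$, and let $\mu_y$ be an admissible lift over $[o,y]$ satisfying \eqref{goodlift} for a set $N_z$ as in the second condition. Let $\mu_o$ be the point $e$.

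We define $s$ on an edge $[x,y]$ so that $s(x)=\mu_x(x)$ and $s(y)=\mu_y(y)$. Extend $\mu_x$ to a lift over $[o,y]$. Since $U$ is open, the extension is admissible over $[o,y']$ for some $y'\in(x,y]$. Let $H:[o,y']\times I\to B(e,\epsilon)$ be a vertical homotopy from it to $\mu_y|_{[o,y']}$. The image of $H$ is compact. So, by Remark \ref{tame}, all but finitely many of the branches $P$ rooted at points $w\in(x,y']$ are such that $(H(w,u),f(P))$ is $\eta$-tame for every $u\in I$. Choose $y''\in(x,y']$ so that no exceptional branch is rooted in $(x,y'']$. Let $\theta:[x,y'']\to I$ be a homeomorphism with $\theta(x)=0$, and put
\[s(w)=\begin{cases}H(w,\theta(w)),& w\in[x,y''],\\ \mu_y(w),& w\in[y'',y].\end{cases}\]
Then \eqref{good} holds for the branches rooted in $(x,y'']$ by the choice of $y''$, and for those rooted in $(y'',y]$ by \eqref{goodlift}. Every branch is rooted at $o$ or in one of the sets $(x,y]$.
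\end{proof}

\begin{proposition}\label{dendrites}
A controlled map has small lifts for the class of pairs $(T,A)$, where $T$ is a dendrite and $A$ is a finite subtree.
\end{proposition}

\begin{proof}
Let $(f,g)$ be a lifting problem on $(T,A)$. Suppose that $(g(w),f(P))$ is $\epsilon$-tame for each branch $P$ of $A$ with root $w$. We will find a solution with image in the $2\epsilon$-neighborhood of $g(A)$. The case $\epsilon=\infty$ then gives existence of solutions, and Remark \ref{tame} gives smallness.

Put $\eta_0=\epsilon$, and choose $\eta_n>0$, $n\geq1$, with finite sum less than $\epsilon$. Starting with $A_0=A$ and $s_0=g$, we construct increasing finite subtrees $A_n$ and lifts $s_n:A_n\to E$, each extending the last, such that for $n\geq1$ the branches of $A_n$ satisfy \eqref{good} with $s=s_n$ and $\eta=\eta_n$. Given $A_n$ and $s_n$, Remark \ref{tame} shows that all but finitely many branches already satisfy \eqref{good} with $\eta=\eta_{n+1}$. Apply Lemma \ref{onestep} to each of the others, with $\epsilon=\eta_n$ and $\eta=\eta_{n+1}$, and adjoin the resulting finite trees to $A_n$.

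The maps $u_n=s_n\circ r_{A_n}:T\to E$ satisfy $d(u_n,u_{n+1})\leq\eta_n$, so they are uniformly Cauchy. Fix $o\in A$ and $x\in T$. Follow $s_n$ from $o$ to $r_{A_n}(x)$ and then use tameness. This gives a lift of $f|_{[o,x]}$ that starts at $g(o)$ and ends at a point $e_n$ with $d(e_n,u_n(x))<\eta_n$. By Remark \ref{twolifts}, all the points $e_n$ lie in one path component of $p^{-1}(f(x))$. They form a Cauchy sequence, so they converge in that fiber. Hence $u_n$ converges uniformly to a lift of $f$, which is the desired solution.
\end{proof}

We will use Proposition \ref{dendrites} to modify short pieces of a path so that they factor through a prescribed dendrite.

\begin{lemma}\label{straighten}
For every path $\sigma$ in $E$ and every $\eta>0$, there is $\delta>0$ with the following property. Let $J\subseteq I$ be a closed interval of length less than $\delta$. Suppose that $p\circ\sigma|_J=f\circ q$, where $q:J\to P$ is a surjection onto a dendrite and $f:P\to X$ is a map. Then there are a lift $\Phi$ of $f$ and a vertical homotopy $G:J\times I\to E$ from $\Phi\circ q$ to $\sigma|_J$ such that $d(G(t,v),\sigma(t))<\eta$ for all $t$ and $v$.
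\end{lemma}

\begin{proof}
Uniformly over the compact set $\sigma(I)$, choose $\delta_1$ from Remark \ref{twolifts} for $\eta/2$, and then $\delta_2\leq\min\{\delta_1,\eta/2\}$ from Proposition \ref{dendrites} for $\delta_1$. Choose $\delta$ so that $\sigma$ and $p\circ\sigma$ map intervals of length less than $\delta$ to sets of diameter less than $\delta_2$. Let $a$ be the left endpoint of $J$. Since $f(P)=p(\sigma(J))$, there is a lift $\Phi$ of $f$ in $B(\sigma(a),\delta_1)$ with $\Phi(q(a))=\sigma(a)$. The two lifts $\Phi\circ q$ and $\sigma|_J$ are then vertically homotopic in $B(\sigma(a),\eta/2)$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{sec:main}

We keep the notation of Theorem \ref{maze} and continue to assume that $p$ is controlled.

\begin{definition}
A \emph{bridge} for a map $F:D\to X$ is a triple $(s^+,s^-,h)$, where $s^\pm:T^\pm\to E$ is a lift of $F\circ f^\pm$ and $h:I\times I\to E$ is a vertical homotopy between lifts of $F\circ\gamma$, with
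\[h(t,0)=s^+(q^+(t))\qquad\text{and}\qquad h(t,1)=s^-(q^-(t)).\]
Its \emph{width} is $\max_t\diam h(\{t\}\times I)$.
\end{definition}

A bridge of width zero descends to a lift of $F$, by Theorem \ref{maze}(2). The next lemma is the heart of the paper. The idea is to keep $s^+$ over a large finite subtree of $T^+$, to keep $s^-$ over a large finite subtree of $T^-$, and to interpolate along $h$ in between. This is possible because the two subtrees have disjoint images in $D$. What remains of the dendrites consists of small branches, which Lemma \ref{straighten} can handle.

\begin{lemma}\label{shrink}
Let $(s^+,s^-,h)$ be a bridge for $F$ and let $\eta>0$. There are a bridge $(s^+_1,s^-_1,h_1)$ for $F$ and a map $\lambda:I\to I$ such that $s_1^+=s^+$ on $A_0^+$ and, for each $t$, the path $h_1(t,\cdot)$ passes through $h(t,\lambda(t))$ and lies in the $\eta$-ball about that point.
\end{lemma}

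\begin{proof}
The formula $\hat h(t)=h(t,\cdot)$ defines a path in $E_I$. The evaluation maps $p_{I,\{0\}},p_{I,\{1\}}:E_I\to E$ are controlled by Lemma \ref{inherit}, and they send $\hat h$ to $s^+\circ q^+$ and $s^-\circ q^-$ respectively. Let $\delta$ satisfy Lemma \ref{straighten} for $\hat h$ and $\eta$ with respect to both maps. Fix $n$ with $2\cdot25^{-n}<\delta$. By Theorem \ref{maze}(3), there is a map $\mu:D\to I$ that equals $0$ on a neighborhood of $f^+(A_n^+)$ and equals $1$ on a neighborhood of $f^-(A_n^-)$. Put
\[\lambda=\mu\circ\gamma\qquad\text{and}\qquad\sigma(t)=h(t,\lambda(t)).\]

We first work on the positive side. The function $\mu^+=\mu\circ f^+$ vanishes on a neighborhood of $A_n^+$. Hence its support meets only finitely many components $V_1,\dots,V_m$ of $T^+\setminus A_n^+$, and it meets $V_i$ in a compact set $S_i$. Let $S=\bigcup_iS_i$. By Theorem \ref{maze}(4), the set $(q^+)^{-1}(V_i)$ lies in a closed interval $J_i$ of length less than $\delta$. The dendrite $P_i=q^+(J_i)$ contains $V_i$.

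Apply Lemma \ref{straighten} to $p_{I,\{0\}}$, with $q=q^+|_{J_i}$ and $f=s^+|_{P_i}$. We obtain $\Phi_i:P_i\to E_I$ and a homotopy $G_i:J_i\times I\to E_I$ from $\Phi_i\circ q^+$ to $\hat h|_{J_i}$ such that
\[\Phi_i(x)(0)=s^+(x),\quad G_i(t,v)(0)=s^+(q^+(t)),\quad d(G_i(t,v),\hat h(t))<\eta.\]
Here the points of $E_I$ are regarded as paths in fibers of $p$. Define
\[s_1^+(x)=\begin{cases}\Phi_i(x)(\mu^+(x)),&x\in V_i,\\ s^+(x),&x\notin S,\end{cases}\]
\[g^+(t,v)=\begin{cases}G_i(t,v)(\lambda(t)),&q^+(t)\in V_i,\\ s^+(q^+(t)),&q^+(t)\notin S.\end{cases}\]
In each definition the cases describe an open cover. The formulas agree on the overlaps because $\mu^+=0$ off $S$ and $\lambda=\mu^+\circ q^+$. So both maps are continuous. The map $s_1^+$ is a lift of $F\circ f^+$ and agrees with $s^+$ on $A_n^+\supseteq A_0^+$. If $q^+(t)\notin S$, then $\sigma(t)=h(t,0)=s^+(q^+(t))$. It follows that $g^+$ is a vertical homotopy from $s_1^+\circ q^+$ to $\sigma$, and that $d(g^+(t,v),\sigma(t))<\eta$ for all $t$ and $v$.

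The same construction, with $p_{I,\{1\}}$ and the support of $1-\mu\circ f^-$, gives a lift $s_1^-$ of $F\circ f^-$ and a vertical homotopy $g^-$ from $s_1^-\circ q^-$ to the same path $\sigma$, with the same bound. Let $h_1$ be $g^+$ followed by the reverse of $g^-$.
\end{proof}

\begin{proposition}\label{squares}
A controlled map has small lifts for the pair consisting of $D$ and one of its sides.
\end{proposition}

\begin{proof}
Let $F:D\to X$ be a map and let $g$ be a lift of $F$ over the top side. By Proposition \ref{dendrites}, the lift $g\circ f^+|_{A_0^+}$ extends to a lift $s_0^+$ of $F\circ f^+$. By the same proposition, $F\circ f^-$ has a lift $s_0^-$ with $s_0^-(q^-(0))=s_0^+(q^+(0))$. Remark \ref{twolifts} completes these to a bridge $(s_0^+,s_0^-,h_0)$. Each of these three steps has small solutions. So, given $e$ and $\epsilon$, we can place the image of $h_0$ in $B(e,\epsilon/2)$ whenever the problem $(F,g)$ is close enough to $e$. It therefore suffices to find a solution in the $\epsilon/2$-neighborhood of the image of $h_0$.

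Choose $\eta_n>0$ with $\sum_{n\geq0}\eta_n<\epsilon/2$. Obtain $(s^+_{n+1},s^-_{n+1},h_{n+1})$ from $(s^+_n,s^-_n,h_n)$ by Lemma \ref{shrink} with $\eta=\eta_n$. The new bridge has width at most $2\eta_n$, and its image lies in the $\eta_n$-neighborhood of the image of $h_n$. Moreover,
\[d(h_{n+1},h_n)\leq\eta_n+2\eta_{n-1}\qquad(n\geq1).\]
For fixed $t$, the paths $h_n(t,\cdot)$ and $h_{n+1}(t,\cdot)$ meet, so all of these paths lie in one path component of the fiber over $F(\gamma(t))$. By vertical completeness, $s_n^+\circ q^+$ and $s_n^-\circ q^-$ converge uniformly to one and the same lift $\sigma$ of $F\circ\gamma$.

The path $\sigma$ is constant on the fibers of $q^+$ and on those of $q^-$. By Theorem \ref{maze}(2), it is constant on the fibers of the quotient map $\gamma$. Hence $\sigma=s\circ\gamma$ for a lift $s$ of $F$, whose image lies in the required neighborhood. Finally, if $x=q^+(t)\in A_0^+$, then $s(f^+(x))=\sigma(t)=s_0^+(x)=g(f^+(x))$. So $s$ extends $g$.
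\end{proof}

\begin{proposition}\label{pathspace}
If $p$ is controlled, then $p^I$ is controlled.
\end{proposition}

\begin{proof}
There is a natural isometric identification $(p^I)_{K,L}=(p_{K,L})^I$. By Lemma \ref{inherit}, it is thus enough to show that $p^I$ has small lifts of paths for every controlled $p$. A lifting problem for $p^I$ on $(I,0)$ is a lifting problem $(F,g)$ for $p$ on $(I\times I,I\times0)$, so it has a solution by Proposition \ref{squares}.

Fix $g_0\in C(I,E)$ and $\epsilon>0$. A rectangle with three of its sides is homeomorphic, as a pair, to $D$ with one side. So there is $\delta_1>0$ such that every problem on such a pair that is $2\delta_1$-close to a point of $g_0(I)$ has a solution within $\epsilon/2$ of that point. Choose $\delta_2\leq\min\{\delta_1,\epsilon/2\}$ so that every path lifting problem that is $\delta_2$-close to a point of $g_0(I)$ has a solution within $\delta_1$ of that point. Choose $0=t_0<\dots<t_m=1$ so that $g_0$ and $p\circ g_0$ map each $[t_i,t_{i+1}]$ to a set of diameter less than $\delta_2/2$.

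Suppose that $(F,g)$, as a problem for $p^I$, is $\frac{\delta_2}{2}$-close to $g_0$. Lift $F$ over each segment $\{t_i\}\times I$, starting at $g(t_i)$, within $\delta_1$ of $g_0(t_i)$. The resulting problem on $[t_i,t_{i+1}]\times I$ is $2\delta_1$-close to $g_0(t_i)$, so it has a solution within $\epsilon/2$ of $g_0(t_i)$. These solutions fit together to give a solution $G$ with $d(G(t,v),g_0(t))<\epsilon$ for all $t$ and $v$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
To lift a homotopy $I^n\times I\to X$, we may pull $p$ back along it. This preserves both hypotheses, so we may assume that $X$ is a cube. We may also assume that $d\leq1$ on $E$.

Let $d'(e,e')$ be the infimum of the diameters of the paths from $e$ to $e'$, or $1$ if there is no such path. This is a metric with $d'\geq d$, and $(E,d')$ is locally path connected. A map from a locally path-connected space into $E$ is continuous for $d$ if and only if it is continuous for $d'$. Hence replacing $d$ by $d'$ affects neither the path components of the fibers nor the property of being a Serre fibration, over a path or over $X$.

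The replacement also preserves vertical completeness. A $d'$-Cauchy sequence in a path component of a fiber has a $d$-limit $e$ in that fiber. Pass to a subsequence in which $e_j$ is joined to $e_{j+1}$ by a path of diameter less than $2^{-j}$. The concatenation of these paths extends continuously by $e$, so $d'(e_j,e)\to0$.

We may therefore assume that $E$ is locally path connected. Then $p$ is controlled by Proposition \ref{iscontrolled}. By Proposition \ref{pathspace} and induction, the induced map $C(I^n,E)\to C(I^n,X)$ is controlled for every $n$. In particular, it has path lifting. This is the homotopy lifting property of $p$ for $I^n$.
\end{proof}

\begin{remark}\label{upl}
Suppose that every path lifts uniquely under $p$ from every starting point. Then the fibers are totally path-disconnected, so $p$ is vertically complete for any metric on $E$. Let $\alpha$ be a path in $X$, let $u:I^k\times I\to I$ be a map, and let $g$ be a lift of $\alpha\circ u(\cdot,0)$. Let $\ell$ be the lift of $\alpha$ with $\ell(u(0,0))=g(0)$. Uniqueness along segments in $I^k$ gives $g=\ell\circ u(\cdot,0)$, so $\ell\circ u$ is a lift of $\alpha\circ u$ that extends $g$. Thus $p$ satisfies the hypotheses of Theorem \ref{main} whenever $E$ is metrizable.
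\end{remark}

\section{Bundles, Hurewicz fibrations, and groups}\label{sec:consequences}

Every point of an ENR has a neighborhood whose inclusion factors through a cube. Being a fiber bundle is a local property, and over a metrizable base so is being a Hurewicz fibration \cite{Hurewicz}. In Corollary \ref{bundles} we may therefore pull back and assume that $X$ is a cube and $E\neq\emptyset$. Only the ``if'' directions need proof. The device of looking for sections of a space of maps between fibers is that of Dyer and Hamstrom \cite{DH}.

\subsection{Proof of Corollary \ref{bundles}}

\begin{proof}[Proof of (1)]
All fibers are homeomorphic to one space $F$. Let $\hat E$ and $\hat F$ be the one-point compactifications, which are metrizable. Put $\hat E_x=p^{-1}(x)\cup\{\infty\}\subseteq\hat E$, and let $E^+=\{(x,e)\mid e\in\hat E_x\}$. This is a compact subset of $X\times\hat E$. Let
\[Y=\{(x,\phi)\in X\times C(\hat F,\hat E)\mid\phi(\infty)=\infty,\ \phi\text{ is a bijection onto }\hat E_x\}.\]
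The conditions $\phi(\infty)=\infty$ and $\phi(\hat F)\subseteq\hat E_x$ are closed. Given these, bijectivity means that for every $j$ the fibers of $\phi$ have diameter less than $1/j$ and $\hat E_x$ lies in the open $1/j$-neighborhood of $\phi(\hat F)$. For each $j$ this is an open condition, since $E^+$ is compact. Hence $Y$ is a $G_\delta$ set in a complete metric space and is completely metrizable.

Let $\alpha$ be a path in $X$. A trivialization $I\times F\to\alpha^*E$ extends to a homeomorphism $\theta:I\times\hat F\to\alpha^*E^+$ over $I$. Indeed, on either side, a sequence of finite points converges to $(t,\infty)$ exactly when it leaves every compact set of finite points and its first coordinate tends to $t$. The map $(t,\psi)\mapsto(t,\theta_t\circ\psi)$ then identifies $\alpha^*Y$ with the product of $I$ and the group of homeomorphisms of $\hat F$ that fix $\infty$.

By Theorem \ref{main}, $Y\to X$ is a Serre fibration. Since $X$ is a cube and $Y\neq\emptyset$, there is a section $x\mapsto(x,\phi_x)$. The continuous bijection $X\times\hat F\to E^+$, $(x,z)\mapsto(x,\phi_x(z))$, is a homeomorphism. It restricts to a trivialization of $p$.
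\end{proof}

\begin{proof}[Proof of (2)]
Here $E$ is compact. Write $E_x=p^{-1}(x)$. Every convergent sequence in the cube lies along a path issuing from its limit, so path lifting and compactness show that $x\mapsto E_x$ is continuous in the Hausdorff metric. Let $Y$ be the space of triples $(x,x',\phi)$, where $\phi:E_x\to E_{x'}$ is a map, topologized by the Hausdorff distance between graphs in $E\times E$.

Among the triples $(x,x',\Gamma)$ with $\Gamma\subseteq E\times E$ compact and nonempty, the conditions that $\Gamma\subseteq E_x\times E_{x'}$ and that $\Gamma$ project onto $E_x$ are closed. The condition that all vertical slices of $\Gamma$ have diameter less than $1/j$ is open. So $Y$ is completely metrizable. By compactness and the continuity of $x\mapsto E_x$, a family $\phi_z$ with compact metric parameter space is continuous in $Y$ exactly when its source and target points vary continuously and $(z,e)\mapsto\phi_z(e)$ is continuous.

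A Hurewicz fibration over a metric space has a lifting function that lifts constant paths to constant paths \cite{Hurewicz}. Applying this to $\alpha^*E\to I$ and to segments in $I$, we get maps $\tau^\alpha_{t,t'}:E_{\alpha(t)}\to E_{\alpha(t')}$ that are jointly continuous in all variables, with $\tau^\alpha_{t,t}$ the identity.

Let $(\alpha,\alpha')$ be a path in $X\times X$, let $u:I^k\times I\to I$ be a map, and let $(\phi_z)_{z\in I^k}$ be a lift of $(\alpha,\alpha')\circ u(\cdot,0)$ to $Y$. Then
\[\phi_{z,t}=\tau^{\alpha'}_{u(z,0),u(z,t)}\circ\phi_z\circ\tau^\alpha_{u(z,t),u(z,0)}\]
extends it to a lift of $(\alpha,\alpha')\circ u$. By Theorem \ref{main}, $Y\to X\times X$ is a Serre fibration. By Lemma \ref{ar}, the section over the diagonal given by the identity maps extends to a section $(x,x')\mapsto\phi_{x,x'}$ over $X\times X$.

Now let $Z$ be any space, $H:Z\times I\to X$ a homotopy, and $g$ a lift of $H(\cdot,0)$. Then $(z,t)\mapsto\phi_{H(z,0),H(z,t)}(g(z))$ is a lift of $H$ that extends $g$.
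\end{proof}

\subsection{Proofs of Corollaries \ref{groups} and \ref{regular}}

Recall that a locally connected, completely metrizable space is locally path connected. We also use the following case of Michael's theorem \cite[Theorem 1.2]{Michael}. Let $\varphi$ be a lower semicontinuous function from $I$ to an equi-$LC^0$ family of nonempty closed subsets of a complete metric space. Then every $t_0\in I$ has a neighborhood on which $\varphi$ has a continuous selection.

\begin{proof}[Proof of Corollary \ref{groups}]
(1) Let $H$ be the stabilizer of $x_0$ and let $\alpha$ be a path in $X$. If $\alpha^*G$ is not empty, then path lifting in both directions gives a lift $\ell$ of $\alpha$. The map $(t,h)\mapsto(t,\ell(t)h)$ is then a homeomorphism $I\times H\to\alpha^*G$ over $I$. So Theorem \ref{main} applies.

(2) The cosets of $H$ form an equi-$LC^0$ family. Indeed, if $w$ and $w'$ lie in one coset and are both near $g$, then $w^{-1}w'$ is joined to $1$ by a small path in $H$, and its left translate by $w$ joins $w$ to $w'$ near $g$. Since $G\to G/H$ is open, Michael's theorem shows that every path in $G/H$ lifts locally. Right translation by elements of $H$ lets us piece the local lifts together and prescribe the initial point. Now (1) applies. If $G/H$ is an ENR, then the Serre fibration $G\to G/H$ has local sections, because cubes lift. Local sections give local trivializations.
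\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
The pullback along any path is a completely regular map of a compact metric space onto $I$. The homeomorphism group of its fiber is completely metrizable and locally connected, hence $LC^0$. By the case $n=0$ of the theorem of Dyer and Hamstrom quoted in the introduction, the pullback is a bundle, and so it is trivial. Apply Corollary \ref{bundles}(1).
\end{proof}

\subsection{The role of completeness}

\begin{example}\label{incomplete}
There is a map from a nonempty metric space to $D$ that is a Serre fibration over every path but has no section, and so is not a Serre fibration.

We construct increasing normed spaces $V_\xi$ and subsets $E_\xi\subseteq D\times V_\xi$ for $\xi\leq\omega_1$, taking unions at limit ordinals. Let $V_0=0$ and let $E_0$ be one point. Given $E_\xi$, consider all pairs $\pi=(f,g)$, where $f:I^k\times I\to D$ factors through $I$ and $g=(f(\cdot,0),g')$ is a map $I^k\to E_\xi$. Let $V_{\xi+1}$ be the algebraic direct sum of $V_\xi$ and one copy of $\bbr^{k+1}$ for each $\pi$, with the maximum norm. Define
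\[G_\pi(z,t)=\big(f(z,t),\ g'(z)+t\,(1,z)_\pi\big),\qquad C_\pi=G_\pi(I^k\times(0,1]),\]
where $(1,z)_\pi$ lies in the new summand. Put $E_{\xi+1}=E_\xi\cup\bigcup_\pi C_\pi$. Let $E=E_{\omega_1}$ and let $p:E\to D$ be the projection.

A separable subset of $V_{\omega_1}$ involves only countably many summands, and each point of $C_\pi$ has nonzero $\pi$-coordinate. So a compact subset of $E$ meets only countably many sets $C_\pi$, and it lies in some $E_\xi$ with $\xi<\omega_1$. Every problem of lifting a homotopy $I^k\times I\to D$ that factors through $I$ is therefore solved by some $G_\pi$. Thus $p$ is a Serre fibration over every path.

The image of a section would be covered by $E_0$ and countably many compact sets $G_\pi(I^k\times[\frac1m,1])$. By Baire's theorem, the section would map some disc into one of the latter. Since $G_\pi$ is an embedding on $I^k\times[\frac1m,1]$, the inclusion of this disc in $D$ would factor through $f$, and hence through $I$. But a disc does not embed in an interval.
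\end{example}

\section{Appendix: A proof of Theorem \ref{maze}}\label{sec:appendix}

We build a sequence of mazes in $D$, each consisting of a single corridor. The curve $\gamma$ follows the corridors, and the dendrites are the completions of the walls on its two sides.

\subsection{The mazes}

At level $n$, we divide $D$ into $N=25^n$ congruent closed squares and order them $Q_1,\dots,Q_N$ so that consecutive squares share an edge $O_j=Q_j\cap Q_{j+1}$. We also specify an edge $O_0$ of $Q_1$ in the left side of $D$ and an edge $O_N$ of $Q_N$ in the right side. The edges $O_j$ are the \emph{doors}, and an \emph{open door} is a door without its endpoints. At level $0$, the doors are the left and right sides of $D$.

To pass to the next level, divide each $Q_j$ into $25$ squares and order them by one of the patterns
\[
\begin{array}{|ccccc|}\hline
3&4&15&16&17\\ 2&5&14&19&18\\ \mathbf{1}&6&13&20&\mathbf{25}\\ 8&7&12&21&24\\ 9&10&11&22&23\\ \hline
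\end{array}
\qquad\qquad
\begin{array}{|ccccc|}\hline
3&4&\mathbf{25}&24&23\\ 2&5&18&19&22\\ \mathbf{1}&6&17&20&21\\ 8&7&16&15&14\\ 9&10&11&12&13\\ \hline
\end{array}
\]
moved by a symmetry of the square so that the first subsquare contains the middle fifth of $O_{j-1}$ and the last contains the middle fifth of $O_j$. These middle fifths are doors of the new level. Let $I_j=[\frac{j-1}N,\frac jN]$. As in Peano's construction, there is a unique path $\gamma$ with $\gamma(I_j)\subseteq Q_j$ at every level, and it is surjective.

Let $W_n$ be the union of the boundaries of the squares of level $n$, with the open doors removed. A new open door lies in the interior of an old square or in an old open door, so $W_n\subseteq W_{n+1}$. The polygonal arc $c_n$ that runs through the midpoints of the doors and the centers of the squares misses $W_n$. It separates $D$ into an upper and a lower part. Let $A_n^+$ and $A_n^-$ be the intersections of $W_n$ with these two parts.

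For a square $Q$ of level $n$, the set $W_n\cap Q$ has two components, each an arc or a point, and each contains one endpoint of each door of $Q$. The two endpoints of a door lie on opposite sides of $c_n$. So $A_n^\pm\cap Q$ is connected, and these sets meet for consecutive squares. Applying this at level $m$ to the run of squares inside a larger square, we obtain:
\begin{equation}\label{connected}
A_m^\pm\cap Q\text{ is connected if $Q$ has level $n\leq m$.}
\end{equation}
In particular, $A_n^\pm$ is connected. It contains no simple closed curve, because such a curve would enclose the center of a square, while $c_n$ joins every center to $\partial D$. Thus $A_n^\pm$ is a finite tree. The tree $A_n^+$ contains the top side $A_0^+$, and $A_n^-$ contains the bottom side $A_0^-$. It follows that $A_n^\pm\subseteq A_{n+1}^\pm$, and that the unions $A^\pm=\bigcup_nA_n^\pm$ are disjoint.

\subsection{The dendrites}

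Fix a sign and omit it from the notation. For $x,y\in A$, let $\rho(x,y)$ be the Euclidean diameter of the arc that joins $x$ to $y$ in some $A_m$. This is a metric on $A$, and it induces the usual topology on each $A_m$. Let $T$ be its completion, and let $f:T\to D$ be the $1$-Lipschitz extension of the inclusion $A\subseteq D$.

For a square $Q$, let $T_Q$ be the closure of $A\cap Q$ in $T$. By \eqref{connected}, $\diam T_Q\leq\diam Q$. At each level these sets cover $T$, so $T$ is compact. They are nested as the squares are, and consecutive ones meet. Hence there is a unique path $q$ with $q(I_j)\subseteq T_{Q_j}$ at every level. It is surjective, and $f\circ q=\gamma$. In particular, $T$ is a Peano continuum.

The retractions $A_m\to A_n$ that collapse branches to their roots are $1$-Lipschitz for $\rho$ and compatible as $m$ varies. By \eqref{connected}, they move points by at most $\sqrt2\cdot5^{-n}$. So they extend to retractions $r_n:T\to A_n$ that converge uniformly to the identity. Suppose that $T$ contained a simple closed curve. Cover the curve by three arcs that meet pairwise but have no common point. Their images under $r_n$ are pairwise intersecting subtrees of $A_n$, and so they have a common point. Letting $n\to\infty$ gives a point common to the three arcs, a contradiction. Hence $T$ is a dendrite.

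\begin{proof}[Proof of Theorem \ref{maze}]
Properties (1), (3), and (5) hold by construction.

For (2), first note that if $\gamma(t)=x\in A^\pm$, then $q^\pm(t)=x$. This is because both points lie in $T^\pm_{Q_j}$ whenever $t\in I_j$, at every level. Now suppose that $\gamma(t)=\gamma(t')=x$ with $t\neq t'$. At some level $n$ we have $t\in I_j$ and $t'\in I_{j'}$ with $|j-j'|\geq2$. An open door meets only the squares it joins, so $x\in Q_j\cap Q_{j'}\subseteq W_n$. Thus $x\in A^\pm$ for one of the signs, and for that sign $q^\pm(t)=x=q^\pm(t')$.

For (4), omit the sign and work at level $n$. Let $V$ be a component of $T\setminus A_n$. It is enough to show that $q^{-1}(V)$ cannot meet both $I_j$ and $I_{j'}$ when $j'\geq j+2$. Suppose that it does. Since $V$ is open and meets $T_{Q_j}$ and $T_{Q_{j'}}$, the set $V\cap A$ meets $Q_j$ and $Q_{j'}$. The arc of $T$ between two points of $V\cap A$ lies in $V$ and in some $A_m$. So $V\cap A$ is a connected subset of $D$, and it is disjoint from $W_n$.

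For each $l$, the closed sets $Q_1\cup\dots\cup Q_l$ and $Q_{l+1}\cup\dots\cup Q_N$ meet only in $W_n\cup O_l$. Therefore $V\cap A$ contains a point $x$ of the open door $O_j$ and a point $x'$ of the open door $O_{j+1}$. Choose $m\geq n$ with $x,x'\in A_m$. By \eqref{connected}, the set
\[A_m\cap O_j=(A_m\cap Q_j)\cap(A_m\cap Q_{j+1})\]
is an intersection of subtrees, so it is connected. It therefore contains the segment from $x$ to the endpoint $a$ of $O_j$ that lies in $A_n$. Likewise, $A_m$ contains the segment from $x'$ to the endpoint $a'\in A_n$ of $O_{j+1}$. The half-open segments $[x,a)$ and $[x',a')$ are disjoint from each other and from $A_n$. Hence the arc of $T$ from $x$ to $x'$ is $[x,a]\cup[a,a']\cup[a',x']$, which meets $A_n$. But this arc lies in $V$. This contradiction proves (4).
\end{proof}

\end{document}
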